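\documentclass[aps,prl,twocolumn,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Absence of Continuously Varying Dynamic Exponents for Anti-Advected Sliders on Growing Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a particle sliding on a one-dimensional Kardar-Parisi-Zhang surface against the associated Burgers flow (anti-advection). Simulations and renormalization group arguments have indicated a dynamic exponent $z_\rho$ that varies continuously between $3/2$ and $2$. For the continuum model, at any coupling and any positive temperature, we prove that no exponent in this open interval can occur. If the short-distance cutoff has a power-law tail, however steep, ordinary diffusion is excluded as well, so that $z_\rho\le 3/2$. In that case the drift on a tilted surface cannot be suppressed by an anomalous power of the tilt.
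\end{abstract}

\pacs{05.40.-a, 02.50.Ey, 64.60.Ht}

\maketitle

A particle carried by a random flow need not inherit the scaling laws of that flow. A simple test case is the passive slider, which follows the local slope of a growing surface without acting back on it. If the surface obeys the Kardar-Parisi-Zhang (KPZ) equation \cite{KPZ}, its slope is a randomly stirred Burgers fluid, and the particle moves either with this fluid (advection) or against it (anti-advection). In one dimension the surface has dynamic exponent $3/2$. The exponent of the particle is defined by $\langle X_t^2\rangle\sim t^{2/z_\rho}$.

For advection, self-consistent arguments and simulations agree on $z_\rho=3/2$ \cite{BP,DK,Chin}. For anti-advection, Drossel and Kardar \cite{DK} measured $z_\rho=1.74$, $1.83$, $1.91$ and $1.98$ as they lowered the coupling in a lattice model. Their one-loop renormalization group admits fixed points throughout $3/2<z_\rho<2$. They also found a velocity proportional to $u^{1+2y}$, with $y\simeq0.14$, on a surface of mean slope $u$. They could not rule out slow crossovers, but later simulations again gave $z_\rho\simeq1.75$ \cite{NBM,SB}. Logarithmic corrections have been discussed for Edwards-Wilkinson surfaces \cite{Huv,SB}, and there are rigorous results for a surface that relaxes by the heat equation \cite{HS}. We know of no rigorous result on $z_\rho$ for anti-advection.

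In this article we prove that exponents between $3/2$ and $2$ cannot be asymptotic in the continuum model of Ref.~\cite{DK}. After rescaling, the surface obeys
\begin{equation}
\partial_t h=\tfrac12\partial_x^2h+\tfrac12(\partial_xh)^2+\xi
\label{kpz}
\end{equation}
on the infinite line, with $\xi$ a standard space-time white noise. We call the surface stationary with tilt $u$ if $h(x,0)=B(x)+ux$, where $B$ is a two-sided Brownian motion independent of $\xi$. Its slope is white noise, so we give the particle a finite size:
\begin{equation}
dX_t=g\,b(X_t,t)\,dt+\sigma\,dW_t,\qquad b=\varphi*\partial_xh .
\label{slider}
\end{equation}
Here $X_0=0$, $\sigma>0$, and $W$ is an independent Brownian motion. The cutoff $\varphi$ is a smooth even probability density with $\varphi,|\varphi'|,|\varphi''|\le C(1+|x|)^{-4}$. In the notation of Ref.~\cite{DK}, $g=-a/\lambda$, so anti-advection means $g>0$. We write $m(t,u)=\langle X_t\rangle$ for the mean displacement at tilt $u$.

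The following statements hold for all $g>0$ and $\sigma>0$.

{\em (A) At zero tilt, either $\langle X_t^2\rangle=t^{1+o(1)}$, or}
\begin{equation}
\limsup_{t\to\infty}\frac{\ln\langle X_t^2\rangle}{\ln t}\ge\frac43 .
\label{main}
\end{equation}

{\em (B) Equation (\ref{main}) holds whenever, for some $c>0$ and some finite $p$,}
\begin{equation}
\varphi(x)\ge c\,(1+|x|)^{-p}.
\label{tail}
\end{equation}

{\em (C) Under condition (\ref{tail}), there are no $y>0$ and $C<\infty$ such that}
\begin{equation}
m(t,u)\le C\,t\,u^{1+2y}\quad\mbox{whenever } t^{-1/3}\le u\le1 .
\label{vel}
\end{equation}

Condition (\ref{tail}) allows $\varphi\propto(1+x^2)^{-j}$ for any $j\ge2$. The range in Eq.~(\ref{vel}) is the one in which the tilt exceeds the slope fluctuations at the scale $t^{2/3}$.

The idea of the proof is that a slider which moves much less than $t^{2/3}$ is almost at rest on the scale of the surface. Its mean displacements in successive time intervals then simply add. A linear response to the slope would thus produce a displacement of order $t^{2/3}$, so a slower slider must have essentially no response. This leaves only diffusion, which gives (A). A direct lower bound on the response then gives (B) and (C).

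We need three known properties of the surface. First, the Hopf-Cole solution of Eq.~(\ref{kpz}) is
$$e^{h(x,s)}=\int Z(x,s|r)\,e^{h(r,0)}\,dr .$$
The kernel $Z$ is positive, and $Z(x',s|r)/Z(x,s|r)$ increases with $r$ when $x<x'$. The dynamics is invariant in law under translations, reflections, and the Galilean boost
\begin{equation}
h(x,s)\to h(x+us,s)+ux+u^2s/2 ;
\label{boost}
\end{equation}
see Ref.~\cite{AJRS}. Second, the law of $B+ux$ is invariant up to an additive constant \cite{BG}. Third, at zero tilt and for $s\ge1$, the probability that $|h(0,s)+s/24|>Ks^{1/3}$ is at most $Ce^{-cK^{3/2}}$ \cite{CG}. For $s<1$, the height $h(0,s)$ has the law of $h(0,s+1)-h(0,1)$. Together with Eq.~(\ref{boost}), this gives for all $s$, $u$ and $q\ge1$
\begin{equation}
\Big\|h(0,s)+\frac{s}{24}-\frac{u^2s}{2}\Big\|_q\le C_q\big[(1+s)^{1/3}+\sqrt{|u|s}\,\big],
\label{height}
\end{equation}
where $\|A\|_q=\langle|A|^q\rangle^{1/q}$.

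Since only exponents matter, we write $A\prec a$, or $A=O(a)$, if $\|A\|_q\le C_{q,\epsilon}t^\epsilon a$ for all $q$ and all $\epsilon>0$. Such bounds are uniform in the positions, times and tilts under consideration. By H\"older's inequality they are preserved by conditional averages, by maxima over polynomially many terms, and by evaluation at a random integer that is $\prec$ a power of $t$. A quantity is {\em negligible} if it is $\prec t^{-K}$ for every $K$. An event holds with overwhelming probability (w.o.p.) if its complement has negligible probability.

At each time $b$ is a differentiable stationary Gaussian process, so $\sup_x|b|/(1+|x|)^\epsilon$ has all moments. Hence Eq.~(\ref{slider}) has a unique global solution, and the displacement during any interval of length $s$ is $\prec1+s$. This crude bound lets us discard events of negligible probability from all averages below.

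We shall often compare sliders on given surfaces. Two sliders with the same drift and the same $W$ cannot cross, and increasing the drift moves a slider to the right. By Girsanov's formula and Pinsker's inequality, changing the drift by at most $e(s)$ changes the law of the path by at most
\begin{equation}
\frac1{2\sigma}\Big(\int e(s)^2ds\Big)^{1/2}
\label{tv}
\end{equation}
in total variation. Suppose, then, that one drift exceeds another by at most $e(s)$ in some region. If the first slider does not start to the right of the second, they can be coupled to keep this order until the first leaves the region, except with probability (\ref{tv}).

To compare surfaces, we use the distribution of the directed polymer endpoint,
$$\mu_{x,s}(dr)=Z(x,s|r)\,e^{h(r,0)-h(x,s)}\,dr .$$
It shifts stochastically to the right when $x$ increases, or when a nondecreasing function is added to the initial profile. Let $h$ and $h^+$ be driven by the same noise, and put $D=h^+-h$. Then $e^{D(x,s)}=\int e^{D(r,0)}\mu_{x,s}(dr)$. So if $D$ is initially nondecreasing in $x$, it remains so, and $b\le b^+$ at all times. Jensen's inequality also gives
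\begin{equation}
\int D(r,0)\,\mu_{x,s}(dr)\le D(x,s)\le\int D(r,0)\,\mu^+_{x,s}(dr).
\label{jensen}
\end{equation}

The central object is $F_t(x;h)$, the mean displacement in time $t$ of a slider started at $x$ on the initial profile $h$. The average is over $\xi$ and $W$. We abbreviate $h(\cdot,s)$ by $h_s$, and the profile $h(x)+ux$ by $h+u$. By the above, $x+F_t(x;h+u)$ is nondecreasing in both $x$ and $u$.

Let $Y$ be a slider subject to an additional constant force $f=(1+g)u$. Substitution in Eq.~(\ref{slider}) shows that $Y_s-us$ is an unforced slider on the boosted surface (\ref{boost}). Therefore
\begin{equation}
Y_s-us+F_{t-s}(Y_s;h_s+u),\qquad 0\le s\le t,
\label{mart}
\end{equation}
is a martingale. For $f\ge0$, monotonicity in $u$ then gives
\begin{equation}
\langle Y_t-X_t\,|\,h_0\rangle\ge\frac{ft}{1+g}\qquad(Y_0=X_0).
\label{mob}
\end{equation}
Differentiating Girsanov's formula at $f=0$ turns this into $\langle X_tW_t\rangle\ge\sigma t/(1+g)$. By the Cauchy-Schwarz inequality,
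\begin{equation}
\langle X_t^2\rangle\ge\sigma^2t/(1+g)^2 .
\label{diff}
\end{equation}

Next, we derive three estimates for stationary surfaces. The first is
\begin{equation}
\Big\langle\int|r-x-us|^q\,\mu_{x,s}(dr)\Big\rangle\le C_q(1+s)^{2q/3},
\label{polymer}
\end{equation}
which follows from a familiar tilting argument (compare Ref.~\cite{BQS}). By symmetry we may take $x=u=0$. Let $h^+$ start from $h_0+v$ with $v=(1+s)^{-1/3}$. Then $\mu_{0,s}(r>R)\le e^{-vR+D(0,s)}$, and $\|D(0,s)\|_q\le C_q(1+s)^{1/3}$ by Eq.~(\ref{height}). For $R=K(1+s)^{2/3}$, the average of $\mu_{0,s}(r>R)$ thus decays faster than any power of $K$. Reflection gives the other tail.

The second estimate says that a small extra tilt eventually dominates any initial fluctuations. Let $h$ and $h^+$ be stationary with tilts $u,u^+\in[-1,1]$, and driven by the same noise. Their initial profiles may be independent. If $u^+-u\ge t^\epsilon s^{-1/3}$, then
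\begin{equation}
\sup_{|x|\le t^3}\big[b(x,s)-b^+(x,s)\big]_+\ \mbox{ is negligible.}
\label{sand}
\end{equation}
This adapts a comparison from last-passage percolation \cite{CP,BBS}. Its use below resembles the ``sprinkling'' of density for walks in dynamic environments \cite{RWRW}.

To prove it, take an integer $j$, points $j\le x<x'\le j+1$, and $r_0=j+(u+u^+)s/2$. Put $Q(r)=Z(x',s|r)/Z(x,s|r)$, which is increasing. Then $e^{h^+(x',s)-h^+(x,s)}=\int Q\,d\mu^+_{x,s}$ and $e^{h(x,s)-h(x',s)}=\int Q^{-1}d\mu_{x',s}$. Restricting these integrals to $r\ge r_0$ and $r\le r_0$, respectively, and multiplying, we find
$$e^{D(x',s)-D(x,s)}\ge\mu^+_{j,s}(r\ge r_0)\,\mu_{j+1,s}(r\le r_0).$$
By Eq.~(\ref{polymer}), the right side differs negligibly from $1$. For any $K>3$, therefore, $D$ is w.o.p.\ within $t^{-K}$ of a nondecreasing function on $[-t^K,t^K]$. Extend that function by constants. Its convolution with $\varphi'$ is nonnegative, and differs from $b^+-b=\varphi'*D$ by $O(t^{-K})$ on $|x|\le t^3$. This proves Eq.~(\ref{sand}).

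The third estimate says that only the tilt within a distance $L=t^{2/3+\epsilon}$ matters. Let $\psi(x)=\max\{-L,\min(x,L)\}$ and $|u|\le t^{-1/3}$. Let $h$ start from $B+ux$, and $\tilde h$ from $B+u\psi$. Then
\begin{equation}
\sup_{|x|\le L/4}|b(x,s)-\tilde b(x,s)|\prec t^{-5/3}\qquad(s\le t).
\label{local}
\end{equation}
Indeed, $\tilde\mu$ lies stochastically between $\mu$ and the measure $\mu^0$ of the untilted surface, and $r-\psi(r)$ is nondecreasing. Equation (\ref{jensen}) thus bounds $|h-\tilde h|$ by $|u|\int|r-\psi(r)|\,d(\mu^0+\mu)$. By Eq.~(\ref{polymer}), this is negligible for $|x|\le L/2$, and has $q$-norm at most $C_q|ux|$ elsewhere. Convolution with $\varphi'$ gives $O(|u|L^{-2})$, as claimed.

By Eq.~(\ref{tv}), the sliders on $h$ and $\tilde h$ can then be made to agree until time $t$ or until they leave $[-L/4,L/4]$, except with probability $O(t^{-7/6})$. The advantage of $\tilde h$ is that, by the Cameron-Martin formula, its initial law has the density
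\begin{equation}
e^{uS-u^2L},\qquad S=B(L)-B(-L),
\label{cm}
\end{equation}
with respect to that of $B$. For $u^2L\le1$ this density has bounded second moment.

We now introduce two exponents. Put $X^*_t=\max_{s\le t}|X_s|$. Let $\zeta$ and $\theta$ be the smallest nonnegative numbers such that
\begin{equation}
X_t^*\prec t^{\zeta},\qquad F_t(0;h_0)\prec t^\theta,
\label{exps}
\end{equation}
uniformly over stationary surfaces with $|u|\le t^{-1/3}$. Clearly $\theta\le\zeta\le1$. The same bounds apply to a slider that starts at a later time from a random position, since it is enclosed between sliders started at the neighboring integers. The two exponents satisfy
\begin{equation}
\zeta\le\max\{\theta,1/2\}.
\label{zt}
\end{equation}
To see this, cut $[0,t]$ into $n=\lceil t^\gamma\rceil$ equal blocks. The increments of the martingale (\ref{mart}) with $f=0$ are $\prec(t/n)^\zeta+t^\theta$. Burkholder's inequality gives $X_t^*\prec\sqrt n\,[(t/n)^\zeta+t^\theta]$. If Eq.~(\ref{zt}) failed, a small $\gamma$ would make this a lower power than $t^\zeta$.

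The first step toward (A) is to show that {\em if Eq.~(\ref{main}) fails, then $\zeta<2/3$.} In that case $\langle X_t^2\rangle\le Ct^{2\beta_0}$ for $t\ge1$ at zero tilt, with some $\beta_0\in(1/2,2/3)$. Fix $\beta\in(\beta_0,2/3)$, and put $J=\lceil\log_2t\rceil+1$ and $\ell=t^\beta/(4J)$. For each dyadic interval $[i2^j,(i+1)2^j]\subset[0,t]$ with $j\ge0$, start auxiliary sliders, sharing $W$, from all multiples of $\ell$ in $[-t^\beta,t^\beta]$. The probability that any of them ends its interval more than $\ell$ from its starting point is at most
$$CJ\sum_j\frac{t}{2^j}\,\frac{2^{2\beta_0j}}{\ell^2}\le CJ^3t^{2\beta_0-2\beta}.$$
Otherwise $X$, which cannot cross them, moves by at most $2\ell$ across each dyadic interval. Every integer time is reached through at most $J$ such intervals, so $|X_s|\le t^\beta/2$ at integer times. Using Eqs.~(\ref{local}) and (\ref{cm}) and the Cauchy-Schwarz inequality, we obtain
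\begin{equation}
{\rm Prob}(X_t^*>t^\beta)\le C_\epsilon t^{-c_0}\qquad(|u|\le t^{-1/3-\epsilon}),
\label{prob}
\end{equation}
with $c_0>0$ independent of $\epsilon$.

Suppose that $\zeta>\beta$, and choose $\gamma>0$ with $2\gamma<\zeta-\beta$ and $7\gamma<c_0$. Put $T=t^{1+2\gamma}$ and $n=\lceil t^\gamma\rceil$, and let $|u|\le T^{-1/3}$. Cover $[0,T]$ by $n$ stages, each made of $n$ blocks of length $t$. The slider stays w.o.p.\ within $R=t^{\zeta+3\gamma}$ of the origin. In every block, start auxiliary sliders from the multiples of $\ell=t^{\zeta-2\gamma}$ in $[-2R,2R]$. Call a stage bad if any of its $O(t^{6\gamma})$ auxiliary sliders ends its block more than $\ell$ from its starting point.

At the beginning of the preceding stage, start two further surfaces from fresh Brownian profiles with tilts $u\pm t^{\gamma/6}(nt)^{-1/3}$. They are independent of the history up to that time. By Eq.~(\ref{sand}), sliders on these two surfaces enclose the auxiliary sliders, and Eq.~(\ref{prob}) applies to them. Given that history, the stage is therefore bad with probability at most $Ct^{6\gamma-c_0}$ plus a negligible term.

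For any fixed $N$, the probability of $N$ bad stages of the same parity is thus at most $(Ct^{7\gamma-c_0})^N$ plus a negligible term. So the number of bad stages is $\prec1$. The net displacement in a good stage is at most $2n\ell$, and the largest excursion in any stage is $\prec(nt)^\zeta$. Hence
$$X_T^*\prec n^2\ell+(nt)^\zeta\prec T^{\zeta(1+\gamma)/(1+2\gamma)}.$$
This contradicts the definition of $\zeta$, and so $\zeta\le\beta<2/3$.

The second and main step is that {\em $\zeta<2/3$ implies $\theta=0$.} Put $\eta=(2/3-\zeta)/3$ and, for integer $t$,
$$w=\lceil t^{\zeta+\eta}\rceil,\quad\tau=\lceil t^{1-\eta}\rceil,\quad\delta=4w/\tau\simeq4t^{-1/3-\eta}.$$
We claim that a shift of the starting point can be traded for the small tilt $\delta$. For a stationary profile $h$ with $|u|\le t^{-1/3}/2$,
\begin{align}
\sup_{|x|\le w}F_t(x;h)&\le F_t(-w;h+\delta)+O(\tau^\theta),\nonumber\\
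\inf_{|x|\le w}F_t(x;h)&\ge F_t(w;h-\delta)-O(\tau^\theta).
\label{shift}
\end{align}

By monotonicity and reflection, it suffices to prove the first line for each integer $x$. Start an unforced slider $X$ at $x$, and a slider $Y$ with force $(1+g)\delta$ at $-w$. Define
$$\chi_s=F_{t-s}(X_s;h_s),\qquad\chi_s^+=F_{t-s}(Y_s;h_s+\delta).$$
Subtracting the martingales (\ref{mart}) with horizons $t$ and $\tau$ shows that $\chi_s-F_{\tau-s}(X_s;h_s)$ is a martingale. Thus $\chi_0=\langle\chi_{s_*}|h_0\rangle+O(\tau^\theta)$ for every integer stopping time $s_*\le\tau$, and likewise for $\chi^+$.

Now $Y_\tau-X_\tau\ge\delta\tau-2w-O(t^\zeta)$, which is positive w.o.p. Let $s_*$ be the first integer time at which $Y\ge X$, or $\tau$ if there is none. The overshoot $Y_{s_*}-X_{s_*}$ is $\prec1$. By monotonicity, $X_{s_*}+\chi_{s_*}\le Y_{s_*}+\chi^+_{s_*}$ w.o.p. Hence $\chi_0\le\chi_0^+ +O(\tau^\theta)$, which is Eq.~(\ref{shift}).

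We also need that $m$ is nearly linear at small tilts. By Eqs.~(\ref{local}) and (\ref{cm}), and since $X_t^*<L/4$ w.o.p.,
$$m(t,u)=\big\langle F_t(0;B)\,e^{uS-u^2L}\big\rangle+O(1).$$
Expand the density in powers of $u$. Reflection changes the signs of both $F_t$ and $S$, so the terms of order $0$ and $2$ do not contribute. For $u^2L\le1$, the remainder after second order has $2$-norm at most $C(u^2L)^{3/2}$. Eliminating the linear coefficient between two tilts $0<v\le u\le t^{-1/3}$ gives
\begin{equation}
m(t,u)\le\frac uv\,\big[m(t,v)+O(1)\big]+O(t^{\theta+1}u^3).
\label{linear}
\end{equation}
Here the range $u^2L>1$ is covered directly by $m\prec t^\theta$, and we have used that $\epsilon$ is arbitrary.

Suppose now that $\theta>0$. Put $n=\lfloor t^{\theta\eta}\rfloor$, so that $\tau^\theta\simeq t^\theta/n$, and let $v=(nt)^{-1/3}/2$. Note that $\delta\ll v$. At tilt $2v$, the slider stays w.o.p.\ in $[-w,w]$ up to time $nt$. The second line of Eq.~(\ref{shift}) then gives
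\begin{align*}
m(nt,2v)&=\sum_{k<n}\langle F_t(X_{kt};h_{kt})\rangle\\
&\ge n\,[m(t,v)-O(\tau^\theta)].
\end{align*}
The left side is $\prec(nt)^\theta$, so $m(t,v)\prec t^\theta n^{\theta-1}$. With $N=n^{2/3-\theta}$, Eq.~(\ref{linear}) becomes
\begin{equation}
m(t,u)\prec t^\theta\Big[\frac{ut^{1/3}}{N}+u^3t\Big]\qquad(v\le u\le t^{-1/3}).
\label{small}
\end{equation}
Since $\theta\le\zeta<2/3$, the factor $N$ that suppresses the linear response is a positive power of $t$.

This suppression is incompatible with the definition of $\theta$. Given a large integer $T$, take the smallest $t$ with $Nt\ge T$, and let $|u|\le T^{-1/3}$. Write $F_T(0;h_0)$ as the sum of the block contributions $\langle F_t(X_{kt};h_{kt})|h_0\rangle$ and one incomplete block. That block and those with $k<t^{4\epsilon}$ contribute $O(t^{\theta+4\epsilon})$ in total.

For each remaining $k$, let $h^+$ start at time $0$ from an independent Brownian profile with tilt $u_k=2t^\epsilon(kt)^{-1/3}$. By Eq.~(\ref{sand}),
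$$F_t(X_{kt};h_{kt})\le\sup_{|x|\le w}F_t(x;h^+_{kt})$$
up to a negligible term. The right side is independent of $h_0$. By Eqs.~(\ref{shift}) and (\ref{small}), its average is at most
$$m(t,2u_k)+O(\tau^\theta)\prec t^{\theta+3\epsilon}\Big(\frac1N+\frac1k\Big).$$
We sum over $k\le N$, use reflection for the lower bound, and let $\epsilon\to0$. The result is $F_T(0;h_0)\prec t^\theta$. Since $T\simeq Nt$, this is a lower power than $T^\theta$, which is a contradiction. Hence $\theta=0$.

Statement (A) follows. If Eq.~(\ref{main}) fails, the two steps give $\theta=0$. Then $\zeta\le1/2$ by Eq.~(\ref{zt}), and Eq.~(\ref{diff}) supplies the matching lower bound.

In order to prove (B), we show that {\em condition (\ref{tail}) implies $\zeta\ge2/3$.} Suppose instead that $\zeta<2/3$, so that $\theta=0$. Fix an integer $A>6p$ with $A(2/3-\zeta)>1$. For large integer $n$, put
$$t=n^A,\quad T=nt,\quad u=t^{-1/3},\quad R=n^2 .$$
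Let $h$ start from $B$ and $h^+$ from $B+ux$, so that $D=h^+-h$ is nondecreasing in $x$. Let $X^+$ be the slider on $h^+$. Cutting $[0,T]$ into $n$ blocks of length $t$ shows that $|X^+|\le t^{2/3}$ w.o.p., and that
\begin{equation}
m(T,u)\prec n .
\label{up}
\end{equation}

On the other hand, a large amount of excess slope must pass the slider. By Eq.~(\ref{height}), $D(0,T)=t^{1/3}[n/2+O(\sqrt n)]$. By stationarity, $D(\cdot,T)$ varies by only $O(t^{1/3})$ over $|x|\le t^{2/3}$. Thus $D(X_T^+,T)\ge2t^{1/3}$ w.o.p., whereas $D(0,0)=0$.

Put $s_k=kn$, $x_k=X^+_{s_k}$, and
$$M_k=D(x_k+2R,s_k)-D(x_k-2R,s_k)\ge0 .$$
Apply Eqs.~(\ref{jensen}) and (\ref{polymer}) with initial time $s_k$. For $s_k\le s\le s_{k+1}$ and $|x|\le t$, they give
$$D(x-R,s_k)\le D(x,s)\le D(x+R,s_k).$$
Here, and in the rest of this argument, we omit negligible errors. Since $|x_{k+1}-x_k|\le R$ w.o.p., we have $D(x_{k+1},s_{k+1})-D(x_k,s_k)\le M_k$, and therefore
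\begin{equation}
\sum_kM_k\ge t^{1/3}\quad\mbox{w.o.p.}
\label{mass}
\end{equation}

The same inequalities show that $D(\cdot,s)$ increases by at least $M_k$ across $[x_k-3R,x_k+3R]$ throughout the interval $[s_k,s_{k+1}]$. Since $b^+-b=\int\varphi(x-r)\,dD(r)$, condition (\ref{tail}) gives
$$gb^+\ge gb+f_k,\qquad f_k=\min\{1,c\,R^{-p}M_k\},$$
for $|x-x_k|\le R$. As $M_k\prec R$ and necessarily $p\ge4$, the minimum equals its second entry w.o.p. The force $f_k$ is known at time $s_k$.

Let $\Phi_k(x)=x+F_{T-s_k}(x;h_{s_k})$ be the mean final position of a slider placed at $x$ on the untilted surface at time $s_k$. It is nondecreasing in $x$, and $\langle\Phi_0(0)\rangle=0$. Therefore
$$m(T,u)=\sum_k\big\langle\Phi_{k+1}(x_{k+1})-\Phi_k(x_k)\big\rangle .$$
Start two sliders on $h$ from $x_k$ at time $s_k$, with forces $f_k$ and $0$. Call their positions at time $s_{k+1}$ $Y^f$ and $Y^0$. By comparison, $\langle\Phi_{k+1}(x_{k+1})\rangle\ge\langle\Phi_{k+1}(Y^f)\rangle$. By the Markov property, $\langle\Phi_k(x_k)\rangle=\langle\Phi_{k+1}(Y^0)\rangle$.

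Equation (\ref{mob}) gives $\langle Y^f-Y^0\rangle\ge n\langle f_k\rangle/(1+g)$. Because $\theta=0$, we have $|\Phi_{k+1}(x)-x|\le n^{1/4}$ w.o.p.\ for all $|x|\le t$. By Eq.~(\ref{tv}), the laws of $Y^f$ and $Y^0$, given the surfaces and the past, differ by at most $f_k\sqrt n/(2\sigma)$. The $k$th term of the sum is therefore at least
$$\langle f_k\rangle\Big[\frac n{1+g}-\frac{n^{3/4}}\sigma\Big].$$
With Eq.~(\ref{mass}), this gives $m(T,u)\ge c\,n^{1-2p+A/3}$, contradicting Eq.~(\ref{up}). Thus $\zeta\ge2/3$, and (B) follows from the first step.

Finally, we prove (C) by showing that {\em Eq.~(\ref{vel}) implies $\zeta<2/3$.} For a small $\eta>0$, put $\tau=t^{1-\eta}$, and let $|u|\le t^{-1/3}$. Let $h^+$ start from an independent Brownian profile with tilt $u^+=2t^\eta\tau^{-1/3}$. By Eq.~(\ref{sand}), after time $\tau$ the slider is dominated by one that starts on $h^+$ at time $\tau$ from the point $\tau^{\zeta+\epsilon}$. The latter is independent of $h_0$. Up to a negligible term,
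$$F_t(0;h_0)\le\tau^{\zeta+\epsilon}+m(t-\tau,u^+).$$
By Eq.~(\ref{vel}), the last term is at most $Ct^{\beta}$ with $\beta=1-(1+2y)(1-4\eta)/3$, which is below $2/3$ for small $\eta$. Reflection gives the lower bound, so $\theta\le\max\{(1-\eta)\zeta,\beta\}$. Equation (\ref{zt}) then yields $\zeta\le\max\{\beta,1/2\}<2/3$. We have just shown that this is impossible under condition (\ref{tail}).

In conclusion, an anti-advected slider of finite size on a KPZ surface has no dynamic exponent strictly between $3/2$ and $2$. For cutoffs with a power-law tail, $z_\rho\le3/2$ whenever the exponent exists, and the anomalous power $y>0$ is absent. Some questions remain open. Equation (\ref{main}) is a lower bound along a sequence of times, and we have not proved the expected upper bound $\langle X_t^2\rangle\le t^{4/3+o(1)}$. We have not treated density correlations. The lattice models of Refs.~\cite{DK,NBM,SB} lack exact Galilean invariance, so our results bear on them only through universality.

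If universality holds, the measured exponents are effective values. Our results leave room for a logarithmic slowing down, and the one-loop flow of Ref.~\cite{DK} at $z_\rho=3/2$ does give a coupling that decays as an inverse logarithm. A displacement proportional to $t^{2/3}/\ln(t/t_0)$ has the local exponent $2/3-1/\ln(t/t_0)$, which equals $1/1.74$ at $t/t_0\approx5\times10^4$. This would explain the simulations, but the logarithmic law remains a conjecture.

\end{document}
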